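# Decay of Superflow in a Thin Torus: The Exact Tunneling Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the exponent for the quantum nucleation of a phase slip or a dark soliton by a weak potential in a dilute Bose gas on a thin torus. No tunneling path or inertial mass is assumed. The Bethe ansatz amplitude is written as a determinant of one-dimensional integrals and evaluated for a large number $\alpha$ of atoms per healing length $\xi$. The result covers short and long tori and the whole range of resonant velocities up to the critical one. For a complete slip the action is an elementary series in the circumference $L$, which approaches $2\pi\alpha\ln(4.66\,L/\xi)$ for $L\gg\xi$. For a long torus we also obtain, at each resonant velocity, the core action that hydrodynamic theories leave undetermined.

---

A persistent current in a narrow ring is only metastable. At zero temperature it decays by quantum phase slips, with a probability $\Gamma\propto e^{-S_B}$. Nishida and Kurihara [1] estimated $S_B$ for a dilute Bose gas in a thin torus. They followed the valley of the Gross–Pitaevskii (GP) energy with one collective coordinate of constant mass, and found $S_B=1.82\,\alpha\sqrt{L/\xi}$ at vanishing current.

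Momentum conservation forbids this decay in a perfectly uniform torus [2], so a potential must absorb the momentum. Hydrodynamic theories of that process give an action logarithmic in the length or the velocity [2–4]. Khodas, Kamenev and Glazman [5] found the coefficient of the logarithm for the creation of a dark soliton. These theories do not resolve the core of the slip. They leave open a term of order $\alpha$ in $S_B$, and hence an exponential factor in $\Gamma$. The Bethe ansatz gives the amplitude exactly, as a finite determinant [6] or, for $L\to\infty$, a Fredholm determinant [7]. To our knowledge, the exponentially small weak-coupling limit of these expressions has not been extracted. In this Letter we obtain it as a function of both length and velocity.

We use the model of Ref. [1], in units $\hbar=m=\xi=1$. Its Hamiltonian is that of Lieb and Liniger [8],

$$H=-\frac12\sum_{j=1}^N\partial_j^2+\frac1\alpha\sum_{j<k}\delta(x_j-x_k),\qquad N=\alpha L. \tag{1}$$

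In the frame of the fluid, the uniform flow is the ground state $|1\rangle$. The valley consists of the lowest states $|2\rangle$ of momentum $2\pi M/L$, with $0<M\le N$. These are dark solitons [9], and for $M=N$ the winding number has changed by one.

A weak potential fixed to the container couples the two states resonantly at the flow velocity $v_M=(E_2-E_1)L/2\pi M$. This velocity runs from the Landau value $\sqrt{1+\pi^2/L^2}$ down to $\pi/L$ as $M$ increases. The first-order amplitude is a Fourier coefficient of the potential times the density matrix element $F$, so

$$F=\langle2|\hat\rho(0)|1\rangle,\qquad S_B=-\ln|F|^2 . \tag{2}$$

We take $\alpha\to\infty$ at fixed $L$ and $M/N$. The symbol $\doteq$ denotes equality of moduli up to a factor $e^{o(N)}$.

Put $\eta=L/2\alpha$, and multiply the rapidities by $L/2$. The Bethe equations then read

$$u_j=\pi n_j+\sum_{k\ne j}\arctan\frac{\eta}{u_j-u_k}. \tag{3}$$

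In state 1 all $n_j$ vanish. In state 2 the $M$ largest roots have $n_j=1$ and the others $n_j=0$. The polynomial $Q(u)=\prod_j(u-u_j)$ obeys

$$\mathcal DQ\equiv e^{-iu}Q(u+i\eta)+e^{iu}Q(u-i\eta)=\tau(u)Q(u), \tag{4}$$

with $\tau$ entire. Subtracting Eq. (3) for the two states, at the indices where the difference of the ordered roots is least and greatest, gives

$$0<u_j^{(2)}-u_j^{(1)}\le\pi . \tag{5}$$

As $\eta\to0$, Eq. (3) becomes an electrostatic problem [10]. The measure $\eta\sum_j\delta(u-u_j)$ of state $a$ tends to $\nu_a$, the equilibrium distribution of logarithmically repelling charges in the wells $(u-\pi n_j)^2$. Each group of roots fills an interval, or cut. Define $\phi_a=Q_ae^{-u^2/2\eta}$ and

$$p_a(u)=u-\int\frac{d\nu_a(s)}{u-s},\qquad U_a(u)=\int\ln|u-s|\,d\nu_a(s)-\mathrm{Re}\,\frac{u^2}2 . \tag{6}$$

Off the cuts, $\phi_a\doteq e^{U_a/\eta}$ and $\phi_a(u+i\eta)/\phi_a(u)\to e^{-ip_a}$, so $\tau_a\to2\cos p_a$. On the cuts the first relation is an upper bound. No root remains outside the cuts, because roots with equal $n_j$ lie between consecutive zeros of $\tau$, and differentiating Eq. (4) gives $|\tau(u_j)|>2$.

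For the ground state $p_1=\sqrt{u^2-L^2}$, while $p_2$ is in general an elliptic integral. By Eq. (5), all cuts lie in $[-L,B]$, where $B$ is the right end of $\nu_2$. Outside this interval $p_1-p_2$ is positive and decreases to zero with distance.

On the real axis $-U_a'=\mathrm{Re}\,p_a$ is nondecreasing, and we denote its inverse function by $X_a(p)$. We call the set where $\mathrm{Re}\,p_a=\pi n$ "gap $n$". It is a cut if some $n_j$ equals $n$, and a point otherwise. The maximum in

$$c_{a,n}=\max_{u\in\mathbb R}\,[2U_a+2\pi nu],\qquad c_{a,n+1}-c_{a,n}=2\int_{\pi n}^{\pi(n+1)}X_a\,dp \tag{7}$$

is attained exactly on gap $n$.

We first derive an exact expression for $F$. For a monic polynomial $\Pi$ with roots $w_1,\dots,w_d$, define

$$\mathcal A[\Pi]=\frac{\det[(\Delta u^{k-1})(w_j)]}{\prod_{j<k}(w_k-w_j)},\qquad \Delta f=e^{-iu}f^+-e^{iu}f^-, \tag{8}$$

where $f^\pm=f(u\pm i\eta/2)$ and coinciding roots are treated as limits.

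Let $Q$ obey Eq. (4), and let $P$ have arbitrary real roots $v_1,\dots,v_N$. Slavnov's formula [6] gives the modulus of the scalar product of the two Bethe vectors as
$$\left|\det[\partial\tau(v_k)/\partial u_j]\big/\det[(v_k-u_j)^{-1}]\right|,$$
times a state-independent constant. Since $Q\,\partial\tau/\partial u_j=-(\mathcal D-\tau)[Q/(u-u_j)]$, this equals $|\det[((\mathcal D-\tau)u^{j-1})(v_k)]|$ divided by the Vandermonde determinant of the $v_k$. We also have

$$\Delta W(Q,R)=Q\,(\mathcal D-\tau)R,\qquad W(Q,R)=R^+Q^--R^-Q^+ . \tag{9}$$

Taking $W(Q,u^{j-1})$, $j=1,\dots,N$, as half of the columns makes $\mathcal A[QP]$ block triangular. It is therefore the scalar product times a factor that depends only on $Q$. This is the counterpart of a spin-chain formula of Kostov and Matsuo [11].

Let a superscript $\epsilon$ denote a shift of all roots by $\epsilon$, which multiplies the wave function by $\exp(2i\epsilon\sum_jx_j/L)$. The $Q$-dependent factors cancel in

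$$\left|\frac{\mathcal A[Q_1Q_2^{\epsilon}]\,\mathcal A[Q_1^{-\epsilon}Q_2]}{\mathcal A[Q_1^2]\,\mathcal A[Q_2^2]}\right|=|\langle1|2^\epsilon\rangle|^2=\left|\frac{\epsilon LF}{\pi M}\right|^2+O(\epsilon^3). \tag{10}$$

The last step uses $\sum_jx_j=\int_0^Lx\hat\rho(x)\,dx$.

To expand the left side, put $\omega_j=e^{iu_j}/[Q'(u_j)Q(u_j+i\eta)]$. By Eq. (4), $\omega_j\Delta f(u_j)$ is the sum of the residues of $f/(Q^+Q^-)$ at $u_j\pm i\eta/2$. For $\deg f<2N$, the sum $\ell(f)=\sum_j\omega_j\Delta f(u_j)$ is therefore the coefficient of $u^{2N-1}$ in $f$.

Let $u_-$ be the smallest root of $Q_1$ and $u_+$ the largest root of $Q_2$, with weights $\omega_-$ and $\omega_+$. In $\mathcal A[Q_1Q_2^\epsilon]$, replace their rows by $\ell_1/\omega_-$ and $\ell_2/\omega_+$. Replace the column $u^{2N-2}$ by the monic polynomial $W/(i\pi M\eta)$, where $W=W(Q_1,Q_2)$. This column vanishes at $\epsilon=0$ by Eq. (9).

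The shift multiplies the two families of residues in $\ell_2(W)$ by $e^{\mp i\epsilon}$, and their sums are $\pm\pi M$. Thus $\ell_2(W)=-2\pi iM\epsilon$ to first order, while $\ell_1(W)=0$. The determinant is again block triangular. The other factor in Eq. (10) is treated in the same way. With $\hat\Pi=Q_1Q_2/[(u-u_-)(u-u_+)]$ we obtain

$$|F|=\frac{2\pi M}{L\eta\,(u_+-u_-)}\;\frac{|\mathcal A[\hat\Pi]|}{|\omega_-\hat\Pi(u_-)\,\omega_+\hat\Pi(u_+)|\;|\mathcal A[Q_1^2]\mathcal A[Q_2^2]|^{1/2}} . \tag{11}$$

For $N=1$ this gives $1/L$, as it must.

We next convert $\mathcal A$ into a determinant of integrals. Let $\mathsf H=\exp(\eta\partial_u^2/4)$ and $\chi_m=\mathsf H^{-1}\mathrm{sinc}(u-\pi m)$, where $\mathrm{sinc}\,u=\sin u/u$. Then

$$|\mathcal A[\Pi]|=2^d\,|\mathrm{Det}\,\Lambda|,\qquad\Lambda_{nm}=\mathsf H(\Pi\chi_m)(\pi n),\quad n,m\in\mathbb Z . \tag{12}$$

Here Det is the symmetric limit of finite determinants, after each row $n\neq0$ is divided by $(\pi n)^d$.

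To derive Eq. (12), take a large odd integer $T$. Let $\mathcal T_k$ be the span of $e^{i(2j-k-1)u/T}$, $j=1,\dots,k$, and replace each factor $u-w$ of $\Pi$ by $T\sin[(u-w)/T]$. Map $f\in\mathcal T_{T+d}$ to its values at the $d$ roots and the values of $\mathsf Hf$ at $\pi n$, $|n|<T/2$. The first group of values vanishes on $\Pi\,\mathcal T_T$, and the second on $\mathsf H^{-1}(\sin u\;\mathcal T_d)$. The map is thus block triangular in two ways.

Omit the common Vandermonde determinant and all factors independent of $\Pi$ and $\eta$. For $T\to\infty$, the first way gives $\mathrm{Det}\,\Lambda\,\det\mathsf H|_{\mathcal T_T}$. The second gives $\mathcal A\,e^{\eta d/4}\det\mathsf H|_{\mathcal T_{T+d}}$, because $\mathsf H^{-1}(\sin u\;\mathsf Hf)=\frac i2e^{\eta/4}\Delta f$. The ratio $\det\mathsf H|_{\mathcal T_{T+d}}/\det\mathsf H|_{\mathcal T_T}$ tends to $e^{-\eta d/4}$, and the constant $2^d$ is read off at $\eta=0$.

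Equation (12) is a representation in separated variables [12], and its derivation is a form of the Brézin–Hikami duality [13]. Smirnov [14] introduced the semiclassical study of finite-volume form factors in such variables. Related limits for spin chains were found in Ref. [15].

We now evaluate the determinants. Apart from a factor that cancels in Eq. (11), row $n$ is the functional

$$\lambda_n(\chi)=\int_{-\infty}^\infty\Pi(u)\,\chi(u)\,e^{(2\pi nu-u^2)/\eta}\,du \tag{13}$$

on square-integrable functions $\chi$ with frequencies in $[-1,1]$.

The distant rows are controlled by the explicit form

$$\Lambda_{nm}=\frac12\int_{-1}^1e^{i\pi(n-m)s}\,(\mathsf H\Pi)(\pi n+i\eta s/2)\,ds . \tag{14}$$

By Walsh's theorem [16], each zero of $\mathsf H\Pi$ lies within $\max_j|w_j|$ of a zero of the Hermite polynomial $\mathsf Hu^d$. The latter have modulus below $\sqrt{2\eta d}$, so the zeros stay bounded as $N\to\infty$. Hence
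$$\frac{(\mathsf H\Pi)(\pi n+i\eta s/2)}{(\mathsf H\Pi)(\pi n)}=1+\frac{is\eta d}{2\pi n}+O(n^{-2}),$$
uniformly in $N$.

After normalization of its rows, $\Lambda$ thus differs from the identity by a Hilbert–Schmidt matrix with a summable diagonal and uniform tails. We may therefore take the limit row by row. If row $n$ tends to $\chi(z_n)$, the limit is the Cauchy determinant $\det[\mathrm{sinc}(z_n-\pi m)]$, which is finite and nonzero for distinct $z_n$. The exponent then comes from the normalizing factors alone. Those with $|n|>n_0$, paired as $\pm n$, contribute only $O(1/(\eta n_0))$.

For $\Pi=Q_a^2$ the weight in Eq. (13) is positive and concentrates on gap $n$. The normalized determinant approaches an average of Cauchy determinants of ordered points, which all have the same sign. Each row therefore contributes

$$e^{c_{a,n}/\eta+o(N)} . \tag{15}$$

For $\Pi=\hat\Pi$ the envelope of the weight has the concave exponent $U_1+U_2+2\pi nu$. We call row $n$ *outer* if the maximum $z_n$ lies outside $[-L,B]$. Laplace's method then gives $\lambda_n=e^{c_{12,n}/\eta+o(N)}[\chi(z_n)+o(1)]$, where

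$$(p_1+p_2)(z_n)=2\pi n,\qquad c_{12,n}=[U_1+U_2+2\pi nu]_{z_n}. \tag{16}$$

The remaining rows form a finite set $I$, which contains $0$ and $1$. Their maxima lie among the roots, where the integrand oscillates, and their evaluation is the main step. We call the rows of $I$ other than $0$ and $1$ *inner*. For these we define $z_n$ by

$$\begin{aligned}(p_1-p_2)(z_n)&=2\pi(n-1),& z_n&>B&&(n\ge2),\\ (p_2-p_1)(z_n)&=2\pi n,& z_n&<-L&&(n\le-1).\end{aligned} \tag{17}$$

Since $p_2(B)=\pi$ and $p_1(-L)=0$, Eq. (17) has a unique solution precisely when Eq. (16) has none outside $[-L,B]$. We exclude the nongeneric parameters for which $\sin p_1=\sin p_2=0$ at some $z_n$. This removes the borderline cases and makes all $z_n$ distinct.

We remove the oscillations by combining rows. The coefficients come from a periodic Wronskian of Eq. (4), of the kind used for the Toda chain [17]. For either state, set

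$$g_\pm(u)=\sum_{j\ge0}\frac1{\phi(u\pm ij\eta)\,\phi(u\pm i(j+1)\eta)},\qquad \Omega=g_++g_-=\sum_k\Omega_ke^{2\pi ku/\eta}. \tag{18}$$

The function $\Omega$ has period $i\eta$. It is entire, because $\phi(u+i\eta)+\phi(u-i\eta)=e^{\eta/2}\tau\phi$ makes the poles of neighboring terms cancel.

For $\pm\mathrm{Im}\,u\ge0$, a termwise bound gives $|\phi^2g_\pm|\le\mathrm{const}\;\eta^{-1/2}e^{-|\mathrm{Im}\,u|}$. Away from the gaps the series becomes geometric, and

$$\phi^2g_\pm\to\pm\frac{i}{2\sin p}. \tag{19}$$

On the real axis this follows by summation by parts.

The coefficient $\Omega_k$ is the integral of $e^{-2\pi ku/\eta}/[i\eta\,\phi(u)\phi(u+i\eta)]$ along a vertical line. We take the line through gap $k$, avoiding the roots. Since $|\phi|$ grows away from the real axis,

$$|\Omega_{a,k}|\le e^{-c_{a,k}/\eta+o(N)} . \tag{20}$$

Equality holds when gap $k$ is a cut. To see this, integrate $\phi^2\Omega$ over an interval slightly larger than the cut. By Eqs. (7) and (20), all other Fourier terms are exponentially small there. Deforming the $g_\pm$ parts into their half planes and using Eq. (19) gives
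$$\Omega_k\int\phi^2e^{2\pi ku/\eta}du\;\to\;(-1)^k\int_{\rm cut}\frac{du}{\sinh\mathrm{Im}\,p(u+i0)}\ne0 .$$

Now integrate $\hat\Pi\chi e^{-u^2/\eta}\Omega_a$ over the whole line. Because $\hat\Pi/Q_a^2=O(u^{-2})$, the $g_\pm$ parts can be closed in their half planes. The only pole is the root removed from $Q_a$, so

$$\sum_k\Omega_{a,k}\lambda_k(\chi)=2\pi i\,e^{-\eta/2}\,\omega_\mp\hat\Pi(u_\mp)\,\chi(u_\mp), \tag{21}$$

with the upper sign for $a=1$ and the lower for $a=2$. We use these two combinations as the new rows $0$ and $1$. Their coefficients cancel the same factors in Eq. (11). By subtracting these rows, we may assume $\chi(u_\pm)=0$ in the inner rows.

For an inner row $n\ge2$, consider

$$J_n=\int_{-\infty}^{z_n}\hat\Pi\,\chi\,\Omega_2\,e^{[2\pi(n-1)u-u^2]/\eta}\,du . \tag{22}$$

We evaluate it in two ways. First insert the Fourier series of $\Omega_2$. By Eq. (17), the concave exponent of term $k$ has slope $2[\pi k-p_2(z_n)]$ at $z_n$. If the slope is negative we extend the integral to $+\infty$, and otherwise we drop the term. Each error is governed by the end point. Relative to the right side of Eq. (23) below, it is bounded by $\exp\{[2U_2(z_n)+2\pi kz_n-c_{2,k}]/\eta+o(N)\}$. These bounds have an exponentially small sum, because $z_n$ is in no gap.

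Second, move the $g_\pm$ parts to paths running from $-\infty\pm iY$ to $z_n\pm iY$ and then to $z_n$. The rapidly varying factor is $(Q_1/Q_2)\,e^{2\pi(n-1)u/\eta}$, which has a simple saddle at $z_n$. By Eq. (5), every factor $|u-u^{(1)}_j|/|u-u^{(2)}_j|$ decreases along the vertical line away from the real axis. The horizontal parts are negligible for large $Y$, since $U_1-U_2$ is then uniformly small on them, whereas it is positive at $z_n$. So the saddle dominates. By Eq. (19), the two half contributions add. Comparing the two evaluations, we find up to a constant phase

$$\sum_{\pi k<p_2(z_n)}\Omega_{2,k}\,\lambda_{n-1+k}=e^{[U_1-U_2+2\pi(n-1)u]_{z_n}/\eta+o(N)}\,[\chi(z_n)+o(1)] . \tag{23}$$

This is the new row $n$. For an inner row $n\le-1$ we integrate from $z_n$ to $+\infty$, with $\Omega_1e^{2\pi nu/\eta}$ in place of $\Omega_2e^{2\pi(n-1)u/\eta}$. The new row is $\sum_{\pi k>p_1(z_n)}\Omega_{1,k}\lambda_{n+k}$, and its exponent is $[U_2-U_1+2\pi nu]_{z_n}$.

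The change of rows multiplies the determinant by that of a finite matrix on $I$. Its diagonal entries are $\Omega_{1,0}$ for $n\le0$ and $\Omega_{2,1}$ for $n\ge1$. To show that they dominate, integrate $2U_a+2\pi nu\le c_{a,n}$ against the groups of roots of both states. Equality holds on a state's own cuts, so

$$\eta M\,[(c_{2,1}-c_{2,0})-(c_{1,1}-c_{1,0})]\le2\int(U_2-U_1)\,d(\nu_2-\nu_1)<0 . \tag{24}$$

The last step is the positivity of the logarithmic energy of a neutral charge distribution. Equation (7) also gives $c_{1,0}-c_{1,-1}<-2\pi L\le c_{2,1}-c_{2,0}$.

Choose $r$ slightly above $c_{2,1}-c_{2,0}$. Since $c_{a,k}$ is strictly convex in $k$, $rk-c_{1,k}$ has its only maximum at $k=0$, and $rk-c_{2,k}$ at $k=1$. Multiplying entry $(n,m)$ by $e^{r(m-n)/\eta}$ leaves the determinant unchanged. By Eq. (20), it makes each diagonal entry exponentially larger than the rest of its row. The determinant is thus asymptotically the product of the diagonal entries.

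All new rows tend to evaluations at distinct points. Dividing by the diagonal entries, we find that the rows of $I$ contribute $e^{c_{12,n}/\eta}$ to Eq. (11), where

$$c_{12,n}=\begin{cases}c_{1,0}+[U_2-U_1+2\pi nu]_{z_n}&(n\le-1),\\ c_{1,0}&(n=0),\\ c_{2,1}&(n=1),\\ c_{2,1}+[U_1-U_2+2\pi(n-1)u]_{z_n}&(n\ge2).\end{cases} \tag{25}$$

Put $s_n=\frac12(c_{1,n}+c_{2,n})-c_{12,n}$. Collecting Eqs. (15), (16) and (25), and integrating $U_a'=-p_a$ by parts, we reach the main result:

$$\boxed{\;S_B=\frac{4\alpha}L\sum_{n\in\mathbb Z}s_n+o(\alpha)\;} \tag{26}$$

with

$$s_0+s_1=\int_0^\pi[X_1(p)-X_2(p)]\,dp,\qquad s_n=\int_0^{y_n}[X_2(\pi n-y)-X_1(\pi n+y)]\,dy\quad(n\ne0,1). \tag{27}$$

Here $y_n$ is the zero of the integrand. For $n\ge2$, $X_2(p)$ stands for $X_2(2\pi-p)$ when $p<\pi$. For $n\le-1$, $X_1(p)$ stands for $X_1(-p)$ when $p>0$. The terms fall off as $n^{-4}$.

Each $s_n$ is an area between the spectral curves of the two states, as in Landau's rule for semiclassical matrix elements. Every mode of the ring therefore tunnels with its own action. For the inner rows the curves cross on the second sheet.

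For the complete slip, $M=N$, all integrals are elementary. For $n=k+1\ge2$ we have $X_1=\sqrt{L^2+p^2}$ and $X_2=\pi+\sqrt{L^2+(p-\pi)^2}$. Write $\pi n+y_n=L\sinh(\beta+\beta')$ and $\pi k-y_n=L\sinh(\beta-\beta')$. The vanishing of the integrand gives $\tanh\beta'=1/(2k+1)$ and $L\sinh\beta=\pi\sqrt{k(k+1)}$. Reflection symmetry gives $s_{-k}=s_{k+1}$. Thus, to leading order in $\alpha$,

$$S_B=\frac{8\alpha}L\sum_{k=0}^\infty\Big[G(\pi k)+G(\pi k+\pi)-2G\big(\pi\sqrt{k(k+1)}\big)\Big], \tag{28}$$

$$G(p)=\tfrac12\Big[p\sqrt{L^2+p^2}-p^2+L^2\,\mathrm{arsinh}(p/L)\Big].$$

In a short torus the term $k=0$ dominates, and $S_B\simeq2N\ln(4\pi^2e/L^2)$.

We now consider a long torus at any resonant velocity. For $L\gg1$ the two cuts of state 2 almost touch at $u=L\cos\vartheta$, where $2\vartheta$ is the phase jump of the soliton. The soliton dispersion [9] gives

$$\frac{\pi M}N=\vartheta-\sin\vartheta\cos\vartheta,\qquad v_M=\frac{2\sin^3\vartheta}{3(\vartheta-\sin\vartheta\cos\vartheta)} . \tag{29}$$

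As a function of $u/L$, the difference $p_1-p_2$ has real part $0$ on $(-1,\cos\vartheta)$ and $-\pi$ on $(\cos\vartheta,1)$. It decays as $u^{-2}$, and by Eq. (5) it has at most inverse square-root singularities at $\pm1$. These conditions fix its values at $u=\pm Lt$, $t>1$:

$$\delta_\pm(t)=\frac1{\sqrt{t^2-1}}\int_0^\vartheta\frac{\sin^2\theta\,d\theta}{t\mp\cos\theta}. \tag{30}$$

Near $t=1$, $\delta_\pm\simeq\Theta_\pm/\sqrt{t^2-1}$ with $\Theta_\pm=\vartheta\pm\sin\vartheta$.

The sum in Eq. (26) now has three parts. First, $s_0+s_1\simeq\pi L(1-\cos\vartheta)$. Second, for fixed $k\ge1$ the rows $k+1$ and $-k$ are inner, and their gaps lie within $O(1)$ of $\pm L$. Equation (25) gives them the actions $L\int_1^\infty(\delta_\pm-2\pi k)_+\,dt$, where $(x)_+=\max(x,0)$. Third, for $k>k_0\gg1$ the integrand of Eq. (27) is linear in $y$ to leading order, and the actions are $\frac14\delta_\pm^2X_1'(\pi k)$. On each side these sum to $(L/4\pi)\int\delta_\pm^2\,dt$, taken over $t>\sqrt{1+(\pi k_0/L)^2}$.

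The dependence on $k_0$ cancels, and we obtain

$$\frac{S_B}\alpha\simeq\frac2\pi(\vartheta^2+\sin^2\vartheta)\ln L+b(\vartheta), \tag{31}$$

with the core action

$$\begin{aligned}b(\vartheta)=4\pi(1-\cos\vartheta)+\sum_\pm\bigg\{&\frac{\Theta_\pm^2}\pi\Big(\gamma+\ln\frac2\pi\Big)+\frac1\pi\int_1^\infty\Big[\delta_\pm^2-\frac{\Theta_\pm^2}{t^2-1}\Big]dt\\&+\sum_{k\ge1}\Big[4\int_1^\infty(\delta_\pm-2\pi k)_+\,dt-\frac{\Theta_\pm^2}{\pi k}\Big]\bigg\}.\end{aligned} \tag{32}$$

Here $\gamma$ is Euler's constant.

The coefficient of $\ln L$ in $S_B$ is $K(\Theta_+^2+\Theta_-^2)/\pi^2$, with $K=\pi\alpha$. This is the sum of the two orthogonality exponents found by bosonization in Ref. [5]. The agreement is an independent test of Eq. (23), since the inner rows, $|n|\lesssim\sqrt L$, supply half of the logarithm.

At $\vartheta=\pi$ we have $\delta_\pm=\pi(t/\sqrt{t^2-1}-1)$, and Eq. (31) becomes

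$$S_B\simeq2\pi\alpha\ln(CL),\qquad \ln C=2+\gamma+\ln\frac2\pi+\sum_{k\ge1}\Big[4\big(\sqrt{k+1}-\sqrt k\big)^2-\frac1k\Big]. \tag{33}$$

The series is about $-0.587$, so $C\simeq4.66$. This gives $S_B\simeq39\alpha$ at $L=100$ and $68\alpha$ at $L=10^4$, where the estimate of Ref. [1] gives $18\alpha$ and $182\alpha$.

Treating all density fluctuations as Gaussian Bogoliubov modes gives instead $C=2e^\gamma/\pi\simeq1.13$. This is the value contained in the weak-coupling amplitude of Ref. [4]. It overestimates the probability by a factor of about $e^{8.9\alpha}$.

We finally discuss the range of the calculation. It is of first order in the potential, and it determines the exponent but not the prefactor. The limit $\alpha\to\infty$ is taken before $L\to\infty$. We have not treated the nongeneric parameters excluded below Eq. (17), although Eq. (26) is continuous through them. For $M=N$ they are isolated values of $L$.

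For a potential with $M$ periods, $v_M$ is the threshold of first-order decay, and state 2 is the only final state at that velocity. For a point obstacle the same holds at $v=\pi/L$, where the tunnel splitting is proportional to $e^{-S_B/2}$. At higher velocities a point obstacle can also emit phonons. Equation (26) then describes one channel, and the sum over all channels remains to be done. As in Ref. [1], transverse motion is neglected.

In conclusion, we have derived the exponent for the resonant nucleation of phase slips and dark solitons in a thin torus directly from the many-body Hamiltonian. It is the sum over modes in Eq. (26), which reduces to the elementary series (28) for a complete slip. In a long torus it reproduces the known logarithm and determines the core action (32) throughout the range of resonant velocities.

---

[1] M. Nishida and S. Kurihara, "Decay of Superflow Confined in Thin Torus: A Realization of Tunneling Quantum Fields," arXiv preprint (November 1998).

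[2] S. Khlebnikov, Phys. Rev. A **71**, 013602 (2005).

[3] V. A. Kashurnikov, A. I. Podlivaev, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **53**, 13091 (1996); Yu. Kagan, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. A **61**, 045601 (2000); H. P. Büchler, V. B. Geshkenbein, and G. Blatter, Phys. Rev. Lett. **87**, 100403 (2001).

[4] G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A **70**, 013608 (2004); A. Yu. Cherny and J. Brand, Phys. Rev. A **79**, 043607 (2009).

[5] M. Khodas, A. Kamenev, and L. I. Glazman, arXiv:0710.2910; Phys. Rev. A **78**, 053630 (2008).

[6] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); **82**, 273 (1990).

[7] A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B **85**, 155136 (2012); N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, J. Stat. Mech. (2012) P09001.

[8] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).

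[9] P. P. Kulish, S. V. Manakov, and L. D. Faddeev, Theor. Math. Phys. **28**, 615 (1976).

[10] M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[11] I. Kostov and Y. Matsuo, JHEP **10** (2012) 168.

[12] E. K. Sklyanin, Prog. Theor. Phys. Suppl. **118**, 35 (1995); N. Kitanine, J. M. Maillet, G. Niccoli, and V. Terras, arXiv:1506.02630.

[13] E. Brézin and S. Hikami, Commun. Math. Phys. **283**, 507 (2008).

[14] F. A. Smirnov, arXiv:hep-th/9802132.

[15] N. Gromov, A. Sever, and P. Vieira, JHEP **07** (2012) 044; I. Kostov, arXiv:1205.4412.

[16] M. Marden, *Geometry of Polynomials* (American Mathematical Society, Providence, 1966), Sec. 18.

[17] V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).
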